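\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\dir}[1]{\langle #1\rangle}

\begin{document}

\title{Convexity theory for $C^1$ generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35J60, 52A99, 78A05}
\keywords{generating functions, convexity theory, non-degeneracy}

\begin{abstract}
For $C^2$ generating functions satisfying the non-degeneracy condition A2, Loeper and Trudinger characterised condition A3w by the convexity of sections and by a maximum principle, and deduced its invariance under duality. We prove these results for $C^1$ generating functions, assuming neither second derivatives nor A2. Here A3w is read as a second order inequality whose remainder is uniform in the interpolation parameter. The uniformity is not needed when the gradient is Lipschitz. In dimensions $n\ge2$ we also show that A2 follows from the other conditions when the gradient is Dini continuous, in particular for $C^2$ functions, but that it can fail for $C^1$ functions.
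\end{abstract}

\maketitle

\section{Introduction}

Generating functions, due to Trudinger \cite{T}, play the part in near field geometric optics that cost functions play in optimal transportation. In both subjects regularity rests on a convexity theory governed by condition A3w of \cite{MTW,TW1}, which in its original form involves four derivatives. Building on the geometric interpretations in \cite{Lo,TW2}, Loeper and Trudinger reduced the requirement to two derivatives, for costs in \cite{LT1} and for generating functions in \cite{LT2}. Their proofs need the mixed Hessian to be continuous and non-singular. The same assumption is made in the synthetic theory of Guillen and Kitagawa \cite{GK} and in the characterisations of A3w for costs by Rankin \cite{Ra} and Jeong \cite{Je1,Je2}. The conclusions of the convexity theory, however, involve only first derivatives, and in this paper we prove them at that level of smoothness.

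Let $\Gamma\subset\RR^n\times\RR^n\times\RR$ be a domain whose slices $\{z\mid(x,y,z)\in\Gamma\}$ are intervals. By a \emph{generating function} we mean a function $g\in C^1(\Gamma)$ with $g_z<0$. A cost $c$ corresponds to $g=-c(x,y)-z$. The dual function $g^*$ is defined on $\Gamma^*=\{(x,y,g(x,y,z))\mid (x,y,z)\in\Gamma\}$ by $g(x,y,g^*(x,y,u))=u$. We put
$$P(x,y,u)=g_x(x,y,g^*(x,y,u)),\qquad Q(x,y,z)=-\frac{g_y}{g_z}(x,y,z),$$
and assume throughout the two injectivity conditions of \cite{T}:
\begin{itemize}
\item[{\bf A1}:] $P$ is one-to-one in $y$, for each $(x,u)$.
\item[{\bf A1*}:] $Q$ is one-to-one in $x$, for each $(y,z)$.
\end{itemize}
By invariance of domain, the sets
$$\U=\{(x,g,g_x)(x,y,z)\mid (x,y,z)\in\Gamma\},\qquad \mathcal V=\{(y,z,Q(x,y,z))\mid (x,y,z)\in\Gamma\}$$
are open, and the inverse mappings $(y,z)=(Y,Z)(x,u,p)$ on $\U$ and $x=X(y,z,q)$ on $\mathcal V$ are continuous. Since $g^*_y=Q$ and $-g_x^*/g_u^*=P$, the function $g^*$, with the roles of $x$ and $y$ exchanged, is again a generating function satisfying A1 and A1*, with $\mathcal V$ in place of $\U$. A star on a condition means that it is imposed on $g^*$.

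The non-degeneracy condition, which we do \emph{not} assume, can be stated as follows.
\begin{itemize}
\item[{\bf A2}:] The derivatives $P_y$ and $Q_x$ exist, and the matrix $E=P_y=-g_zQ_x^t$ is continuous and non-singular.
\end{itemize}
For $g\in C^2(\Gamma)$ this is the usual condition $\det(g_{xy}-g_z^{-1}g_{xz}\otimes g_y)\neq0$.

A \emph{segment in $\U$} is a set $(x_0,u_0,[p_0,p_1])\subset\U$ with $p_0\ne p_1$. For $0\le\theta\le1$ we associate with it
\begin{gather*}
p_\theta=(1-\theta)p_0+\theta p_1,\qquad (y_\theta,z_\theta)=(Y,Z)(x_0,u_0,p_\theta),\\
g_\theta=g(\cdot,y_\theta,z_\theta),\qquad h_\theta=g_\theta-g_0 .
\end{gather*}
Thus $h_\theta(x_0)=0$ and $Dh_\theta(x_0)=\theta(p_1-p_0)$. When $g_{xx}$ exists and is continuous, set $A(x,u,p)=g_{xx}(x,Y,Z)$. The basic regularity condition is then
\begin{itemize}
\item[{\bf A3w}:] For each $\xi\in\RR^n$, the function $A\xi\cdot\xi$ is convex on all segments in $\U$ with $\xi\cdot(p_1-p_0)=0$.
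\end{itemize}
Taylor expansion of $h_\theta-\theta h_1$ at $x_0$ shows, without using A2, that this is equivalent to the following condition, which makes sense for all $g\in C^1(\Gamma)$; see \cite[Section 2]{LT2}.
\begin{itemize}
\item[{\bf A3v}:] For each segment in $\U$ and each $\theta\in(0,1)$,
$$g_\theta(x)\le\max\{g_0(x),g_1(x)\}+o(|x-x_0|^2).$$
\end{itemize}
As we shall see, A3v is unchanged if the remainder is attached to $g_1$ alone. Our condition for $C^1$ functions is this form of A3v, with a remainder independent of $\theta$:
\begin{itemize}
\item[{\bf A3u}:] For each segment in $\U$, uniformly in $\theta\in(0,1)$,
$$g_\theta(x)\le\max\{g_0(x),\,g_1(x)+o(|x-x_0|^2)\}.$$
\end{itemize}
No uniformity with respect to the segment is required. Geometrically, A3u is the comparison of level sets which is derived in \cite{LT2} from A2 and A3w when $g\in C^2(\Gamma)$.

In Section 2 we show that, for any $C^1$ generating function, A3u is equivalent to the local convexity of sections and to Loeper's maximum principle, and is invariant under duality (Theorem \ref{main}). In Section 3 we show that A3v implies A3u if $g_x$ is locally Lipschitz in $x$ (Theorem \ref{lip}). Hence the main theorem of \cite{LT2} holds with A2 deleted, and extends to $C^{1,1}$ functions. We also prove that for $n\ge2$ condition A2 is a \emph{consequence} of A3u if $g_x$ is Dini continuous in $x$ (Theorem \ref{nondeg}), but not in general (Theorem \ref{example}). Section 4 contains the global theory. We have not been able to decide whether A3v implies A3u for every $C^1$ generating function.

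\section{Local convexity}

Given $(y_0,z_0)$, write $g_0=g(\cdot,y_0,z_0)$ and $Q_0=Q(\cdot,y_0,z_0)$, both defined on $\Omega_0=\{x\mid(x,y_0,z_0)\in\Gamma\}$, and let $\Psi=Q_0^{-1}$. A subset of $\Omega_0$ is \emph{$g$-convex}, or a \emph{$g$-segment}, with respect to $(y_0,z_0)$ if its image under $Q_0$ is convex, or a line segment. It is \emph{locally $g$-convex at $x_0$} if this image meets some ball about $Q_0(x_0)$ in a convex set.

\begin{theorem}\label{main}
Let $g\in C^1(\Gamma)$ satisfy A1 and A1*. Then the following are equivalent: A3u, A3u*, and each of the conditions
\begin{itemize}
\item[{\bf A3w(1)}:] for each segment in $\U$, the set $S_1=\{g_1<g_0\}$ is locally $g$-convex at $x_0$ with respect to $(y_0,z_0)$;
\item[{\bf A3w(2)}:] for each segment in $\U$, there is $r>0$ such that $g_\theta\le\max\{g_0,g_1\}$ in $B_r(x_0)$ for all $\theta\in[0,1]$.
\end{itemize}
When they hold, one radius $r$ serves for all segments in a given compact subset of $\U$.
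\end{theorem}

The difficulty is that $Q_0$ is only a homeomorphism, so that an error $o(|x-x_0|^2)$ has at first no meaning in the variable $q=Q_0(x)$ in which convexity is measured. We shall show that $\Psi$ takes segments to nearly straight curves, and that for $n\ge2$ this forces it to be nearly affine at every scale.

We need three lemmas. We write $\dir v=v/|v|$, and use $c,C$ for positive constants which may change from line to line.

\begin{lemma}\label{support}
Fix a segment in $\U$.

{\rm(i)} If A3v holds, then for each $\theta\in(0,1)$ and $\delta>0$ there is a neighbourhood of $x_0$ in which $h_1(x)<-\delta|x-x_0|^2$ implies $h_\theta(x)<0$.

{\rm(ii)} There is a unit vector $\zeta$ such that $\zeta\cdot(Q_0-Q_0(x_0))<0$ in every open set in which $h_\theta\le0$ for all small $\theta$. In particular, if A3u holds, then for each $\delta>0$ and all $x$ near $x_0$,
\begin{equation}\label{half}
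h_1(x)<-\delta|x-x_0|^2\quad\Longrightarrow\quad\zeta\cdot(Q_0(x)-Q_0(x_0))<0.
\end{equation}
\end{lemma}

\begin{proof}
(i) Near $x_0$, the derivatives of $h_1$ and $h_\theta$ in the direction $p_1-p_0$ lie between positive constants. Move $x$ in this direction, by a distance $t$, to a point $x'$ with $h_1(x')=0$. Then $c\delta|x-x_0|^2\le t\le C|x-x_0|$, and A3v gives
$$h_\theta(x)\le h_\theta(x')-ct\le o(|x-x_0|^2)-c\delta|x-x_0|^2<0.$$

(ii) Differentiation gives, with $z=g^*(x_0,y,u_0)$,
\begin{equation}\label{Dy}
D_y\big[g(x,y,g^*(x_0,y,u_0))\big]=-g_z(x,y,z)\,[Q(x,y,z)-Q(x_0,y,z)].
\end{equation}
Let $\zeta$ be the limit of $\dir{y_\theta-y_0}$ along some sequence $\theta\to0$. Along this sequence, $h_\theta(x)/|y_\theta-y_0|$ tends to $-g_z(x,y_0,z_0)\,\zeta\cdot(Q_0(x)-Q_0(x_0))$. This proves the weak inequality, and the strict one follows because $Q_0$ is an open mapping.
\end{proof}

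Part (i) together with A3v gives $h_\theta\le\max\{0,h_1+2\delta|x-x_0|^2\}$ near $x_0$. So A3v and A3u differ only by the uniformity in $\theta$, as stated in the introduction.

For $y\ne y_0$, define
$$F_y(x)=g^*(x,y,g_0(x))$$
on the open set $\Omega_y$ of those $x\in\Omega_0$ for which $(x,y,g_0(x))\in\Gamma^*$ and
\begin{equation}\label{seg}
\big(x,\,g_0(x),\,[Dg_0(x),P(x,y,g_0(x))]\big)\subset\U .
\end{equation}
The difference $F_y-z$ is a positive continuous multiple of $g(\cdot,y,z)-g_0$, and by A1,
\begin{equation}\label{DF}
DF_y=\frac{P(\cdot,y,g_0)-Dg_0}{-g_z(\cdot,y,F_y)}\neq0.
\end{equation}

\begin{lemma}\label{qconv}
Let $\gamma\subset\Omega_y$ be a closed $g$-segment with respect to $(y_0,z_0)$, and suppose that A3w(1) holds for the segments \eqref{seg} with $x\in\gamma$. Then $F_y|_\gamma$ has no interior local maximum which is strict on at least one side. In particular, it attains its maximum at an endpoint.
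\end{lemma}

\begin{proof}
Let $\Psi(\bar q)$ be such a local maximum, with value $m$. For a small ball $B$ about $\bar q$, the set $K=B\cap\{F_y\circ\Psi<m\}$ is open and convex. By \eqref{DF}, its closure contains $B\cap\{F_y\circ\Psi\le m\}$. Thus $\bar q$ lies strictly between a point of $\overline K$ and a point of $K$. Hence $\bar q\in K$, which is false. If the maximum over $\gamma$ were not attained at an endpoint, the last point attaining it would be a local maximum of the excluded kind.
\end{proof}

The third lemma concerns an arbitrary continuous injection $\Psi$ of a convex set $\D\subset\RR^n$ into $\RR^n$. We call $\Psi$ \emph{$\ep$-straight at $b$ in $\D$} if
$$|\dir{\Psi(a)-\Psi(b)}+\dir{\Psi(a')-\Psi(b)}|\le\ep$$
whenever $a,a'\in\D$ and $b$ lies strictly between them. We call it \emph{$\ep$-straight in $\D$} if this holds for all $b\in\D$.

If $\Psi$ is $\ep$-straight in an open line segment, then the directions $\dir{\Psi(b)-\Psi(a)}$ belonging to any two equally oriented chords $[a,b]$ of that segment differ by at most $4\ep$. Indeed, each is within $2\ep$ of the direction belonging to a third chord lying beyond both. Now define the odd continuous mappings
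$$\chi_{a,R}:S^{n-1}\to S^{n-1},\qquad \chi_{a,R}(v)=\dir{\Psi(a+Rv)-\Psi(a-Rv)}.$$
If $\Psi$ is $\ep$-straight in $B_{2R}(a)$, it follows that for distinct $b,b'\in B_R(a)$ and $v=\dir{b'-b}$,
\begin{equation}\label{chi}
|\dir{\Psi(b')-\Psi(b)}-\chi_{a,R}(v)|\le4\ep+|\chi_{b,R}(v)-\chi_{a,R}(v)|.
\end{equation}
The last term tends to zero as $b\to a$, uniformly in $v$.

\begin{lemma}\label{rigid}
Let $n\ge2$. There are $\ep_0,C>0$, depending only on $n$, with the following property. Let $\Psi$ be a continuous injection of a ball $\D$ into $\RR^n$, let $\chi:S^{n-1}\to S^{n-1}$ be odd and continuous, and suppose that
\begin{equation}\label{hyp}
|\dir{\Psi(b)-\Psi(a)}-\chi(\dir{b-a})|\le\ep\le\ep_0\qquad\text{for all }a\ne b\text{ in }\D.
\end{equation}
Then there is an invertible matrix $L$, determined by $\chi$, such that $\tilde\Psi=\Psi\circ L$ has the following properties. For each closed coordinate cube $K\subset L^{-1}\D$, of side $t$, there is $\lambda_K>0$ with
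\begin{equation}\label{affine}
|\tilde\Psi(b)-\tilde\Psi(a)-\lambda_K(b-a)|\le C\ep\lambda_Kt\qquad (a,b\in K).
\end{equation}
For points $b,b'\ne a$ in any ball whose $3\sqrt n$-fold dilate lies in $L^{-1}\D$,
\begin{gather}
|\dir{\tilde\Psi(b)-\tilde\Psi(a)}-\dir{b-a}|\le C\ep,\label{direction}\\
C^{-1}\mu^{3/2}\le\frac{|\tilde\Psi(b)-\tilde\Psi(a)|}{|\tilde\Psi(b')-\tilde\Psi(a)|}\le C\mu^{1/2}\qquad\text{if }\ \mu=\frac{|b-a|}{|b'-a|}\le1.\label{qs}
\end{gather}
Finally, $L$ is close to the identity if $\chi$ is uniformly close to the identity.
\end{lemma}

\begin{proof}
By Borsuk's theorem $\chi$ is onto. Let $e_1,\dots,e_n$ be the standard basis and $\mathbf 1=\sum e_i$. Choose unit vectors $v_i$ and $w$ with $\chi(v_i)=e_i$ and $\chi(w)=\dir{\mathbf 1}$.

Consider a polygonal path in $\D$ with sides $t_1v_1,\dots,t_nv_n$, taken in any order. By \eqref{hyp}, the increment of $\Psi$ along the side $t_iv_i$ is $\ell_i(e_i+O(\ep))$, where $\ell_i$ has the sign of $t_i$. The total increment is therefore $\ell+O(\ep|\ell|)$, with $\ell=(\ell_1,\dots,\ell_n)$. If the path is closed then $\ell=0$, so the $v_i$ are linearly independent. If $\sum t_iv_i$ is a positive multiple of $w$, then
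\begin{equation}\label{ell}
\dir\ell=\dir{\mathbf 1}+O(\ep),
\end{equation}
and all $t_i$ are positive. Thus $\sqrt n\,w=\sum s_iv_i$ with $s_i>0$, and we define $Le_i=s_iv_i$. The last assertion of the lemma is clear from this definition.

For $K=a+[0,t]^n$, put $\lambda_K=|\tilde\Psi(a+t\mathbf 1)-\tilde\Psi(a)|/(t\sqrt n)$. Every edge $[b,b+te_i]$ of $K$ belongs to a path of $n$ edges from $a$ to $a+t\mathbf 1$. So \eqref{ell} gives
\begin{equation}\label{edge}
\tilde\Psi(b+te_i)-\tilde\Psi(b)=\lambda_Kt\,(e_i+O(\ep)).
\end{equation}
Divide $K$ into $2^n$ equal cubes $K'$. Since $n\ge2$, two of them with a common face have a common edge, so all the $\lambda_{K'}$ agree up to a factor $1+O(\ep)$. Each edge of $K$ is the union of two of their edges, whence $\lambda_{K'}=(1+O(\ep))\lambda_K$.

Using binary expansions, we can reach any $b\in K$ from the corner $a$ along a path containing, for each $k\ge1$, at most $n$ edges of dyadic subcubes of generation $k$. Summing \eqref{edge} along this path, we obtain
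$$|\tilde\Psi(b)-\tilde\Psi(a)-\lambda_K(b-a)|\le n\lambda_Kt\sum_{k\ge1}2^{-k}\big[(1+C\ep)^{k+1}-1\big]\le C\ep\lambda_Kt .$$
This proves \eqref{affine}.

Applied to the cube with centre $a$ and side $2|b-a|$, \eqref{affine} gives \eqref{direction} and $|\tilde\Psi(b)-\tilde\Psi(a)|=(1+O(\ep))\lambda_K|b-a|$. It also shows that, for two concentric cubes whose sides differ by a factor at most $2$, the numbers $\lambda_K$ differ by a factor at most $1+C\ep\le\sqrt2$. Iteration gives \eqref{qs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As in \cite{LT2}, it is enough to establish two implications.

\smallskip
(i) A3u $\Longrightarrow$ A3w(1).

For $n=1$ the set $S_1$ is locally an interval and there is nothing to prove. Let $n\ge2$, fix $(y_0,z_0)$, and fix a small $\ep>0$ depending only on $n$. Call a point of $Q_0(\Omega_0)$ \emph{good} if it has a neighbourhood $\mathcal N$ such that A3w(1) holds for every segment with initial function $g_0$ and base point in $\Psi(\mathcal N)$. The remaining points form a relatively closed set $\mathcal B$. We suppose $\mathcal B\neq\emptyset$ and derive a contradiction.

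\smallskip
\emph{Step 1. At each point $b$, the mapping $\Psi$ is $\ep$-straight in some ball about $b$.}

Otherwise there are $a_j^\pm\to b$, with $b$ strictly between $a_j^-$ and $a_j^+$, such that $\dir{\Psi(a_j^\pm)-\Psi(b)}\to\xi_\pm$ and $\xi_++\xi_-\ne0$. Take a segment with base point $x_0=\Psi(b)$ and initial function $g_0$, for which $p_1-p_0$ is a negative multiple of $\xi_++\xi_-$. Then $Dh_1(x_0)\cdot\xi_\pm<0$. For large $j$, \eqref{half} now gives $\zeta\cdot(a_j^\pm-b)<0$ for both signs, which is impossible.

\smallskip
\emph{Step 2. The mapping $\Psi$ is $6\ep$-straight in a ball $\D$ centred at a point $q_*\in\mathcal B$.}

Let $\mathcal B_k$ consist of those $b\in\mathcal B$ for which $B_{1/k}(b)\subset Q_0(\Omega_0)$ and $\Psi$ is $\ep$-straight at $b$ in $B_{1/k}(b)$. These sets are closed in $\mathcal B$, as one sees by translating segments, and they cover $\mathcal B$ by Step 1. By Baire's theorem there is a ball $\D$, centred at some $q_*\in\mathcal B$, such that $\Psi$ is $\ep$-straight in $\D$ at every point of $\mathcal B\cap\D$.

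Next we treat line segments consisting of good points. Let $x_*=\Psi(q_*)$, fix a small $\rho>0$, and for unit vectors $\eta$ put $y_\eta=Y(x_*,g_0(x_*),Dg_0(x_*)+\rho\eta)$. By \eqref{DF} and compactness, there is a ball $B$ about $x_*$, contained in all the $\Omega_{y_\eta}$, in which $|\dir{DF_{y_\eta}}-\eta|<\ep/2$ for all $\eta$. Shrink $\D$ so that $\Psi(\D)\subset B$.

Let $[a^-,a^+]\subset\D\setminus\mathcal B$, let $b$ be an interior point of it, and put $\xi_\pm=\dir{\Psi(a^\pm)-\Psi(b)}$. If $|\xi_++\xi_-|>\ep$, then $\eta=-\dir{\xi_++\xi_-}$ satisfies $\eta\cdot\xi_\pm<-\ep/2$. So $F_{y_\eta}$ decreases strictly along the straight segments from $\Psi(b)$ to $\Psi(a^\pm)$, contrary to Lemma \ref{qconv}. Hence $\Psi$ is $\ep$-straight in every line segment in $\D\setminus\mathcal B$.

Finally, let $b\in\D\setminus\mathcal B$ lie strictly between $a^-,a^+\in\D$. Let $J$ be the largest open interval of their line which contains $b$ and lies in $\D\setminus\mathcal B$. The directions belonging to equally oriented chords of $\overline J\cap\D$ differ by at most $4\ep$. If $a^+\notin\overline J$, then the endpoint $b^+$ of $J$ between $b$ and $a^+$ lies in $\mathcal B\cap\D$. Straightness at $b^+$ shows that $\dir{\Psi(a^+)-\Psi(b^+)}$, and hence also $\dir{\Psi(a^+)-\Psi(b)}$, is within $\ep$ of $\dir{\Psi(b^+)-\Psi(b)}$. The same applies to $a^-$, and Step 2 follows.

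\smallskip
\emph{Step 3. The point $q_*$ is good.}

By Step 2 and \eqref{chi}, Lemma \ref{rigid} applies near $q_*$, with $25\ep$ in place of $\ep$. A linear change of the variable $q$ affects neither convexity nor the form of \eqref{half}. We may therefore assume that, in a ball $\D'$ about $q_*$, the mapping $\Psi$ itself satisfies \eqref{qs}, and satisfies \eqref{direction} with right hand side $1/20$.

Consider any segment with initial function $g_0$ and base point $x_0=\Psi(q_0)$, $q_0\in\D'$. Rotating $x$ and $q$ together, we may assume $\dir{p_1-p_0}=e_n$. Then $|\dir{Dh_1}-e_n|\le1/20$ near $x_0$, so for $a,b$ near $q_0$,
\begin{equation}\label{mono}
h_1(\Psi(b))-h_1(\Psi(a))\ge c|\Psi(b)-\Psi(a)|\qquad\text{if }\ e_n\cdot\dir{b-a}\ge\tfrac15 .
\end{equation}
It follows that $Q_0(S_1)$ is given near $q_0$ by $q_n<f(q_1,\dots,q_{n-1})$, where $f$ has Lipschitz constant less than $1/4$. We must show that $f$ is concave.

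Suppose that it is not concave on some line, with unit direction $v\perp e_n$ and arclength parameter $\tau$. Write $f(\tau)$ for its restriction, $q(\tau)$ for the corresponding point of the graph, and $x(\tau)=\Psi(q(\tau))$. By \eqref{direction},
\begin{equation}\label{advance}
v\cdot(x(\tau')-x(\tau))\ge\tfrac12|x(\tau')-x(\tau)|\qquad\text{for }\tau'>\tau.
\end{equation}
For a small fixed $\kappa>0$, the function $f-\kappa\int v\cdot x\,d\tau$ is still not concave, so it is touched from below by an affine function at an interior point. Take this point to be $\tau=0$, and put $\bar q=q(0)$, $\bar x=x(0)$. Then for some $\beta$ and all small $|\tau|$,
\begin{equation}\label{touch}
f(\tau)\ge f(0)+\beta\tau+\kappa\int_0^\tau v\cdot(x(\tau')-\bar x)\,d\tau' .
\end{equation}

Let $s>0$ be small and $r=|x(s)-\bar x|$. The constants below may depend on $\kappa$, but not on $s$. By \eqref{qs}, the distances $|x(\tau)-\bar x|$ for $s/2\le|\tau|\le2s$, and $|x(\pm2s)-x(\pm s)|$, are all comparable to $r$. Hence \eqref{advance} and \eqref{touch} give
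$$f(\tau)\ge f(0)+\beta\tau+c_1sr\qquad\text{for }s\le|\tau|\le2s,$$
with $c_1>0$. Choose an integer $m$ between $2/(c_1r)$ and $4/(c_1r)$, and put $d=s/m\le c_1sr/2$. Divide each of $[s,2s]$ and $[-2s,-s]$ into $m$ intervals of length $d$. In each case one of these intervals, say $[\tau_\pm,\tau_\pm+d]$, satisfies
$$|x(\tau_\pm+d)-x(\tau_\pm)|\ge cr/m\ge cr^2 .$$
Set $q_\pm=q(\tau_\pm)-de_n$. By \eqref{qs}, we have $|\Psi(q_\pm)-x(\tau_\pm)|\ge cr^2$ and $|\Psi(q_\pm)-\bar x|\le Cr$. So \eqref{mono} gives
$$h_1(\Psi(q_\pm))<-\delta|\Psi(q_\pm)-\bar x|^2,$$
with $\delta>0$ independent of $s$.

Since $h_1(\bar x)=0$ and $\bar x$ is near $x_0$, the functions $g_0,g_1$ also belong to a segment in $\U$ with base point $\bar x$. Applying \eqref{half} to that segment, we get $\zeta\cdot(q_\pm-\bar q)<0$ for small $s$. But $q_+$ and $q_-$ lie strictly above the line through $\bar q$ of slope $\beta$, on opposite sides of $\bar q$. Their chord therefore contains a point $\bar q+te_n$ with $t>0$, so $\zeta\cdot e_n<0$. On the other hand, by \eqref{mono}, we may apply \eqref{half} to $\Psi(\bar q-te_n)$ for small $t>0$, which gives $\zeta\cdot e_n>0$.

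Thus $f$ is concave and $q_*$ is good. This contradicts $q_*\in\mathcal B$ and proves (i).

\smallskip
(ii) A3w(1) $\Longrightarrow$ A3w(2)*.

Let $(y_0,z_0,[q_0,q_1])$ lie in a compact subset of $\mathcal V$, and put $x_\theta=\Psi((1-\theta)q_0+\theta q_1)$ and $u_\theta=g_0(x_\theta)$. Since $\Gamma^*$ and $\U$ are open, there is $r>0$, depending only on the compact set, such that all $x_\theta$ lie in $\Omega_y$ whenever $0<|y-y_0|<r$. Lemma \ref{qconv} then gives
$$g^*(x_\theta,y,u_\theta)\le\max\{g^*(x_0,y,u_0),\,g^*(x_1,y,u_1)\}\qquad\text{for }|y-y_0|<r .$$
This is A3w(2)*, with a uniform radius.

\smallskip
Clearly A3w(2) implies A3u. Applying (i) and (ii) to $g$ and then to $g^*$, we obtain
$$\text{A3u}\Rightarrow\text{A3w(1)}\Rightarrow\text{A3w(2)*}\Rightarrow\text{A3u*}\Rightarrow\text{A3w(1)*}\Rightarrow\text{A3w(2)}\Rightarrow\text{A3u},$$
and the theorem follows.
\end{proof}

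The construction of a supporting hyperplane by letting $\theta\to0$, and the cycle of implications through the dual, come from \cite{LT1,LT2}; see also \cite{TW2}. There the passage from $x$ to $q$ uses the Lipschitz continuity of $\Psi$, supplied by A2. Here it is replaced by the scale invariant estimate \eqref{qs}, which is related to Kovalev's theorem that $\delta$-monotone mappings are quasisymmetric when $n\ge2$ \cite{Ko}. Step 2 uses Baire's theorem in the manner of the Looman--Menchoff theorem, and \eqref{touch} adapts Schwarz's classical device of adding a small quadratic.

\section{Non-degeneracy}

We say that $g_x$ is \emph{Dini continuous in $x$} if, on each compact subset of $\Gamma$,
$$|g_x(x,y,z)-g_x(x',y,z)|\le\omega(|x-x'|)$$
for some non-decreasing $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$. It is \emph{locally Lipschitz in $x$} if we can take $\omega(r)=Mr$. Neither condition asks for further smoothness in $y$ or $z$.

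\begin{theorem}\label{nondeg}
Let $n\ge2$ and let $g\in C^1(\Gamma)$ satisfy A1 and A1*. Suppose that either
\begin{itemize}
\item[(a)] A3u holds and $g_x$ is Dini continuous in $x$, or
\item[(b)] A3v holds and $g_x$ is locally Lipschitz in $x$.
\end{itemize}
Then A2 holds.
\end{theorem}

\begin{theorem}\label{lip}
Let $g\in C^1(\Gamma)$ satisfy A1 and A1*, with $g_x$ locally Lipschitz in $x$. Then A3v is equivalent to the conditions of Theorem \ref{main}.
\end{theorem}

Since A3w and A3v agree for $C^2$ functions, we obtain the following strengthening of \cite[Theorem 2.1]{LT2}.

\begin{corollary}
Let $g\in C^2(\Gamma)$ satisfy A1 and A1*. Then A3w, A3w*, A3w(1) and A3w(2) are equivalent. If $n\ge2$, each of them implies A2.
\end{corollary}

The function $g=-|x-y|^4-z$ satisfies A1 and A1* but not A2. So A3w cannot be omitted from the last assertion, and neither can $n\ge2$, because A3w is vacuous for $n=1$.

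For the proofs, fix $(x_*,y_*,z_*)\in\Gamma$. Choose a ball $B$ about $x_*$, a neighbourhood $V$ of $(y_*,z_*)$ and $\rho>0$, all small, so that $\overline B\times \overline V\subset\Gamma$ and the following holds. For $x_0\in B$, $(y_0,z_0)\in V$ and $|p-Dg_0(x_0)|\le2\rho$, the point $(x_0,g_0(x_0),p)$ lies in $\U$, and the corresponding functions $g(\cdot,Y,Z)$ are defined in $B$, where their gradients have a common modulus $\omega$.

\begin{lemma}\label{balls}
In case {\rm(b)} there is $R>0$ with the following property. If $(y_0,z_0)\in V$, $y\ne y_0$ is close to $y_0$, $x_0\in B_R(x_*)$ and $\nu=\dir{DF_y(x_0)}$, then
$$F_y<F_y(x_0)\ \text{ in }B_R(x_0-R\nu),\qquad F_y>F_y(x_0)\ \text{ in }B_R(x_0+R\nu).$$
\end{lemma}

\begin{proof}
Take $R\le\rho/(4M)$ with $B_{4R}(x_*)\subset B$, and take $y$ so close to $y_0$ that $|P(\cdot,y,g_0)-Dg_0|<\rho$ in $B$. Write $F=F_y$ and $a=x_0-R\nu$. On the ball $K=\overline{B}_R(a)$ define
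$$W(x)=a+R\dir{DF(x)}-x .$$
Then $W(x_0)=0$, and $DF\cdot W>0$ wherever $W\neq0$. Moreover $x\mapsto x+tW(x)$ maps $K$ into itself for $0\le t\le1$. So every maximum point of $F|_K$ is a zero of $W$, and it suffices to show that $W$ has only one zero.

Let $\bar x$ be a zero and $\bar\nu=\dir{DF(\bar x)}$. Consider the segment with base point $\bar x$, initial function $g_0$ and $p_1=p_0+\rho\bar\nu$. By \eqref{DF}, $y=y_\theta$ for some $\theta\in(0,1)$. For $x\in K$ we have $\bar\nu\cdot(x-\bar x)\le-|x-\bar x|^2/(2R)$, so
$$h_1(x)\le\rho\,\bar\nu\cdot(x-\bar x)+M|x-\bar x|^2\le-M|x-\bar x|^2 .$$
By Lemma \ref{support}(i), $\bar x$ is a strict local maximum of $F|_K$.

We finish with a mountain pass argument. Suppose that $W$ has two zeros. Among the compact connected sets $\mathcal C\subset K$ containing both, choose one maximising $m=\min_{\mathcal C}F$; it exists by compactness in the Hausdorff metric. Since $\mathcal C$ has no isolated points, no point of $\mathcal C\cap\{F=m\}$ is a strict local maximum. Hence $DF\cdot W>0$ on this compact set. For small $t>0$, the mapping $x\mapsto x+tW(x)$ therefore carries $\mathcal C$ into $\{F>m\}$. As it fixes both zeros, this contradicts the choice of $\mathcal C$.

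The second inequality follows by the same argument for $-F$. In this case we use the segment from $\bar p=P(\bar x,y,g_0(\bar x))$ to $\bar p-\rho\bar\nu$, which passes through $Dg_0(\bar x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
Put $\sigma(r)=2\omega(r)/\rho$ in case (a) and $\sigma(r)=r/(2R)$ in case (b). Consider a segment with $(x_0,y_0,z_0)$ near $(x_*,y_*,z_*)$ and $p_1=p_0+\rho\eta$, $|\eta|=1$. For all $r$ below a fixed bound and all small $\theta$, we have $h_\theta\le0$ in the open cone
$$\{x\mid0<|x-x_0|<r,\ \ \eta\cdot\dir{x-x_0}<-\sigma(r)\}.$$
In case (a) this follows from A3w(2), with its uniform radius, since $h_1<0$ in the cone. In case (b) it follows from Lemma \ref{balls}. By Lemma \ref{support}(ii), $Q_0$ maps the cone into an open half-space with $Q_0(x_0)$ on its boundary. Choosing $\eta=-\dir{\xi_++\xi_-}$ as in Section 2, we conclude that $\Psi=X(y_0,z_0,\cdot)$ is $2\sigma(r)$-straight in any ball near $q_*=Q(x_*,y_*,z_*)$ whose image has diameter less than $r$.

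Fix a small $\ep$, depending only on $n$. By \eqref{chi} and the joint continuity of $X$, condition \eqref{hyp} holds in a fixed ball about $q_*$, with one $\chi$, for all $(y_0,z_0)$ near $(y_*,z_*)$. After a fixed linear change of $q$, we may thus assume that all these mappings $\Psi$ satisfy \eqref{direction} and \eqref{qs} in a fixed ball. In particular $|\Psi(b)-\Psi(a)|\le C|b-a|^{1/2}$ near $q_*$.

We now apply Lemma \ref{rigid} again, at small scales. Let $a$ be near $q_*$ and let $t$ be small. Then $\Psi$ is $2\sigma(Ct^{1/4})$-straight in $B_{2\sqrt t}(a)$. Also \eqref{qs}, with base points $a\pm\sqrt t\,v$, gives $|\chi_{b,\sqrt t}-\chi_{a,\sqrt t}|\le Ct^{1/4}$ for $b\in B_t(a)$. By \eqref{chi}, condition \eqref{hyp} therefore holds in $B_t(a)$ for $\chi=\chi_{a,\sqrt t}$, with constant
$$\ep(t)=8\sigma(Ct^{1/4})+Ct^{1/4}.$$
By \eqref{direction} this $\chi$ is close to the identity, and hence so is the corresponding matrix $L$. So \eqref{affine} provides invertible matrices $M_t=\lambda_KL^{-1}$, with $\|M_t\|\,\|M_t^{-1}\|\le2$, such that
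\begin{equation}\label{Mt}
|\Psi(b)-\Psi(a)-M_t(b-a)|\le C\ep(t)\|M_t\|\,t\qquad\text{for }|b-a|\le ct .
\end{equation}
Comparing the scales $t$ and $t/2$, we find $\|M_{t/2}-M_t\|\le C\ep(t)\|M_t\|$ for small $t$.

The Dini condition gives $\sum_k\ep(2^{-k})<\infty$. Hence the norms $\|M_{2^{-k}}\|$ stay between positive constants, and $M_{2^{-k}}$ converges to an invertible matrix. By \eqref{Mt}, this matrix is $D\Psi(a)$, and the difference quotients of $\Psi$ converge uniformly with respect to $(a,y_0,z_0)$. Thus $X_q$ exists and is continuous and invertible, and the same is then true of $Q_x$.

Finally, integrate \eqref{Dy} along a short line segment from $y$ to $y'$, put $x=x_0+t\xi$, divide by $t$ and let $t\to0$. This gives
$$[P(x_0,y',u_0)-P(x_0,y,u_0)]\cdot\xi=\int_y^{y'}-g_z\,(Q_x\xi)\cdot dy .$$
So $P_y$ exists and equals $-g_zQ_x^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
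We show that A3v implies A3w(1), and may assume $n\ge2$. By Theorem \ref{nondeg}, A2 holds. Fix a segment in $\U$, and let $\Sigma$ be a small piece of the $C^{1,1}$ hypersurface $\{h_1=0\}$ around $x_0$, with Lipschitz normal $\nu_1=\dir{Dh_1}$.

By \eqref{DF} and A2, the mappings $\zeta\mapsto\dir{DF_{y_0+\tau\zeta}(x)}$ of the unit sphere converge in $C^1$, as $\tau\downarrow0$, to the diffeomorphism $\zeta\mapsto\dir{E(x,y_0,z_0)\zeta}$, uniformly in $x$. For small $\tau$ they are thus diffeomorphisms with uniformly Lipschitz inverses. Define unit vectors $\zeta_\tau(x)$, for $x\in\Sigma$, by
$$\dir{DF_y(x)}=\nu_1(x)\qquad\text{when }y=y_0+\tau\zeta_\tau(x).$$
Then $\zeta_\tau$ converges uniformly to $\zeta_0=\dir{E^{-1}\nu_1}$, which is the outer normal to $Q_0(S_1)$ at $Q_0(x)$.

We claim that the $\zeta_\tau$ are uniformly Lipschitz. Take $x$ and $x'=x+d$ in $\Sigma$, let $y=y_0+\tau\zeta_\tau(x)$, and put $\nu=\nu_1(x)$, $\nu'=\dir{DF_y(x')}$. By Lemma \ref{balls}, the balls $B_R(x\mp R\nu)$ and $B_R(x'\pm R\nu')$ are disjoint for one choice of signs. So $|R(\nu+\nu')\pm d|\ge2R$, and on squaring,
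$$R^2|\nu-\nu'|^2\le|d|^2+4R|d\cdot\nu|+2R|d|\,|\nu-\nu'|.$$
Since $|d\cdot\nu|\le C|d|^2$, we obtain $|\nu-\nu'|\le C|d|$. Therefore $|\zeta_\tau(x')-\zeta_\tau(x)|\le C|\nu_1(x')-\nu'|\le C|d|$, as claimed.

Let $\gamma$ be a $C^1$ curve in $\Sigma$, and put $u(s)=g_0(\gamma(s))$ and $y(s)=y_0+\tau\zeta_\tau(\gamma(s))$. Let $t$ be a point at which $y$ is differentiable. The vector $P(\gamma(s),y(s),u(s))-Dg_0(\gamma(s))$ is normal to $\Sigma$, so \eqref{DF} gives
\begin{align*}
\frac{d}{ds}F_{y(t)}(\gamma(s))&=\frac{1}{-g_z}\big[P(\gamma(s),y(t),u(s))-P(\gamma(s),y(s),u(s))\big]\cdot\dot\gamma(s)\\
&=-(s-t)\,\dot y(t)\cdot Q_x\dot\gamma(t)+o(|s-t|),
\end{align*}
where $Q_x$ is evaluated at $(\gamma(t),y(t),F_{y(t)}(\gamma(t)))$. For small $\tau$, the point $y(t)$ is one of the points $y_\theta$ of the segment joining $g_0$ to $g_1$ at $\gamma(t)$. Since $g_0=g_1$ on $\Sigma$, A3v gives
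$$F_{y(t)}(\gamma(s))-F_{y(t)}(\gamma(t))\le o(|s-t|^2).$$
Hence $\dot y\cdot Q_x\dot\gamma\ge0$ almost everywhere.

Divide by $\tau$ and let $\tau\to0$. The derivatives of $\zeta_\tau\circ\gamma$ converge weakly* in $L^\infty$, and $Q_x$ converges uniformly to $DQ_0$. So
$$\frac{d}{dt}(\zeta_0\circ\gamma)\cdot\frac{d}{dt}(Q_0\circ\gamma)\ge0\qquad\text{a.e.}$$
After a rotation, write $Q_0(S_1)$ locally as $\{q_n<f\}$. Then $f\in C^{1,1}$, because $\zeta_0$ is Lipschitz. If $Q_0\circ\gamma$ is the graph of $f$ over a line, the last inequality says that $f''\le0$ almost everywhere on that line. Thus $f$ is concave.
\end{proof}

Some condition on the modulus of continuity is needed in Theorem \ref{nondeg}. In particular, Theorem \ref{main} applies to functions which are in fact degenerate.

\begin{theorem}\label{example}
For each $n\ge2$ there is a $C^1$ cost function, on a product of two balls, whose generating function satisfies A1, A1* and A3u, but has $P_y=0$ at some point.
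\end{theorem}

\begin{proof}
Fix a small $\kappa\in(0,1/4]$. For $x,y$ in a sufficiently small ball about the origin, put
$$b(x,y)=|\tau|^\kappa\big(x\cdot y+|\tau|^{-1/2}|x||y|\big),\qquad\tau=\log(|x||y|),$$
with $b=0$ if $x=0$ or $y=0$. The mapping $\Phi(x)=\big|\log|x|\big|^\kappa x$ is a homeomorphism between small balls and a diffeomorphism away from $0$. Define
$$g(\tilde x,\tilde y,z)=b(x,y)-z,\qquad\tilde x=\Phi(x),\quad\tilde y=\Phi(y).$$
With $s=\log|x|$ and $t=\log|y|$, differentiation gives
$$g_{\tilde x}=(1+t/s)^\kappa\big(y+O(|s|^{-1/2}|y|)\big).$$
This extends continuously by $0$ where $y=0$, and by $y$ where $x=0$. By symmetry $g\in C^1$. At $\tilde x=0$ we have $P=\Phi^{-1}(\tilde y)$, which is one-to-one and has zero derivative at $\tilde y=0$. For $x,y\ne0$ we have $b_{xy}=|\tau|^\kappa(I+O(|\tau|^{-1/2}))$, so $b_x(x,\cdot)$ is strictly monotone on the ball when $x\neq0$. This proves A1, and A1* follows by symmetry.

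Where $x,y\neq0$, condition A3w is the inequality
$$\mathfrak S:=b_{\xi\xi\eta\eta}-b_{\xi\xi y}\cdot(b_{xy})^{-1}b_{x\eta\eta}\ge0\qquad\text{whenever }\ \xi\cdot b_{xy}\eta=0 .$$
Here $\xi$ and $\eta$ denote directional derivatives in $x$ and $y$ respectively. This inequality is invariant under separate smooth changes of the coordinates $x$ and $y$ \cite{Lo,KM}.

To verify it at a point $(\bar x,\bar y)$ where $\tau=-l$, take $(|x|/|\bar x|)^{-\kappa/l}x/|\bar x|$ and $(|y|/|\bar y|)^{-\kappa/l}y/|\bar y|$ as new coordinates, again called $x,y$, and again put $\tau=\log(|x||y|)$. The point now has $|x|=|y|=1$. Up to a positive constant factor,
$$b=x\cdot y+\varphi(\tau)\,x\cdot y+\psi(\tau)|x||y|,$$
where, with $w=\tau/(l-\kappa)$,
$$1+\varphi=[(1-w)e^w]^\kappa,\qquad\psi=l^{-1/2}(1-w)^{-1/2}(1+\varphi).$$
At $\tau=0$ we have $\varphi=\varphi'=0$, and $\varphi^{(j)}=O(\kappa l^{-j})$, $\psi^{(j)}=O(l^{-j-1/2})$ for $j\le4$. Moreover $\psi^{(j)}\ge\frac12l^{-j-1/2}$ for $j=0,1,2$.

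Let $|\xi|=|\eta|=1$, and put $\alpha=\sqrt{1-(\xi\cdot x)^2}$, $\beta=\sqrt{1-(\eta\cdot y)^2}$ and
$$H=l^{-1/2}(\alpha^2+l^{-1})(\beta^2+l^{-1}).$$
With $T_\alpha=\alpha^2+\partial_\tau+(1-\alpha^2)\partial_\tau^2$, we find
$$(\psi|x||y|)_{\xi\xi\eta\eta}=T_\alpha T_\beta\psi\ge\alpha^2\beta^2\psi+(\alpha^2+\beta^2)\psi'+\psi''-Cl^{-7/2}\ge\tfrac13H$$
for large $l$. Likewise $|b_{\xi\xi y}|\le Cl^{-1/2}(\alpha^2+l^{-1})$, $|b_{x\eta\eta}|\le Cl^{-1/2}(\beta^2+l^{-1})$ and $b_{xy}=I+O(l^{-1/2})$. So the second term of $\mathfrak S$ is $O(l^{-1/2}H)$, and the constraint gives $\xi\cdot\eta=O(l^{-1/2})$. The remaining term is
$$(\varphi\,x\cdot y)_{\xi\xi\eta\eta}=\varphi_{\xi\xi\eta\eta}\,x\cdot y+2\varphi_{\xi\xi\eta}\,x\cdot\eta+2\varphi_{\xi\eta\eta}\,\xi\cdot y+4\varphi_{\xi\eta}\,\xi\cdot\eta .$$
Since $x=\pm\xi+O(\alpha)$ and $y=\pm\eta+O(\beta)$, its modulus is at most $C\kappa l^{-2}(\alpha+\beta+l^{-1/2})$. This is at most $C\kappa H$, because $2\alpha l^{-2}\le\alpha^2l^{-3/2}+l^{-5/2}$. Hence $\mathfrak S>0$ if $\kappa$ and the balls are small.

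On $\{\tilde x\ne0\}$ the matrix $g_{\tilde x\tilde x}$ is continuous, including at $\tilde y=0$. As $n\ge2$, a segment through $p=0$ is a limit of parallel segments avoiding it, so A3w holds throughout $\{\tilde x\neq0\}$. By Theorem \ref{lip} and Lemma \ref{qconv}, each $F_{\tilde y}\circ\Psi$ is quasiconvex on the line segments in $Q_0(\Omega_{\tilde y})$ which avoid $Q_0(0)$. By approximation it is quasiconvex on all of them. This gives A3w(1) everywhere, and hence A3u.
\end{proof}

\section{Global convexity}

We conclude by extending Theorems 3.1 and 3.2 of \cite{LT2} to $C^1$ generating functions, without A2. A function $g(\cdot,y,z)$, defined on a domain $\Omega$, is a \emph{$g$-support} of $u\in C^0(\Omega)$ at $x_0$ if it equals $u$ at $x_0$ and does not exceed $u$ in $\Omega$. It is a \emph{local $g$-support} if this holds with $\Omega$ replaced by a neighbourhood of $x_0$. We call $u$ \emph{$g$-convex}, or \emph{locally $g$-convex}, if it has a $g$-support, or a local $g$-support, at every point.

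Throughout this section $g\in C^1(\Gamma)$ satisfies A1, A1* and A3u. By Theorem \ref{lip}, A3v is enough if $g_x$ is locally Lipschitz in $x$.

\begin{theorem}
Let $u$ be $g$-convex in $\Omega$. Suppose that
\begin{itemize}
\item[(i)] $\Omega$ is $g$-convex with respect to $(y_0,z_0)$;
\item[(ii)] $\Omega\subset\Omega_y$ whenever $g(\cdot,y,z)$ is a $g$-support of $u$ and $y\ne y_0$.
\end{itemize}
Then the sections $\{u<g_0\}$ and $\{u\le g_0\}$ are $g$-convex with respect to $(y_0,z_0)$.
\end{theorem}

\begin{proof}
Let $x$ lie on the $g$-segment joining two points $x_0,x_1$ of $\{u<g_0\}$, and let $g(\cdot,y,z)$ be a $g$-support of $u$ at $x$. Then $g(x_i,y,z)<g_0(x_i)$, that is, $F_y(x_i)<z$ for $i=0,1$. Hence $F_y(x)<z$, by Lemma \ref{qconv} if $y\neq y_0$, and trivially if $y=y_0$, when $F_y$ is constant. This means that $u(x)=g(x,y,z)<g_0(x)$. The same argument applies with weak inequalities.
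\end{proof}

\begin{theorem}
Let $u$ be locally $g$-convex in $\Omega$, and let $T$ be the set of those $y$ for which some $g(\cdot,y,z)$ is a local $g$-support of $u$. Suppose that, for all $y,y'\in T$,
\begin{itemize}
\item[(i)] $g^*(\cdot,y,u)$ is defined on $\Omega$, with values in a compact interval $J_y$, and $\Omega$ is $g$-convex with respect to $(y,z)$ for all $z\in J_y$;
\item[(ii)] $(x,u(x),[P(x,y,u(x)),P(x,y',u(x))])\subset\U$ for all $x\in\Omega$.
\end{itemize}
Then every local $g$-support of $u$ is a $g$-support. In particular $u$ is $g$-convex.
\end{theorem}

\begin{proof}
Let $g(\cdot,y_0,z_0)$ be a local $g$-support at $x_0$. Then $w=g^*(\cdot,y_0,u)$ has a local maximum $z_0$ at $x_0$, and we must show that this maximum is global.

Suppose $w(x_1)>z_0$. For $z\in J_{y_0}$, let $\gamma_z$ be the $g$-segment from $x_0$ to $x_1$ with respect to $(y_0,z)$. The function $z\mapsto\min_{\gamma_z}w$ maps $J_{y_0}$ continuously into itself, so it has a fixed point $z$, and $z\le z_0$. Let $\bar x$ be the last point of $\gamma_z$ at which $w=z$. Then $\bar x\ne x_1$. Also $\bar x\ne x_0$, since $w>w(\bar x)$ beyond $\bar x$.

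Put $\bar g=g(\cdot,y_0,z)$. On $\gamma_z$ we have $u\le\bar g$, with equality at $\bar x$ and strict inequality beyond it. Near $\bar x$ the same is then true with $u$ replaced by a local $g$-support $g(\cdot,y_1,z_1)$ at $\bar x$. So $y_1\neq y_0$, and the function $F_{y_1}$, formed with $\bar g$ in place of $g_0$, has a local maximum on $\gamma_z$ at $\bar x$ which is strict on one side. By (ii), Lemma \ref{qconv} applies to a short arc of $\gamma_z$ about $\bar x$, and gives a contradiction.
\end{proof}

\end{document}
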